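\documentclass[11pt,leqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Countable coverings of word values]{A short proof of the countable covering theorems for multilinear commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator word and $G$ a profinite group. Detomi, Morigi and Shumyatsky proved that $w(G)$ is locally finite if the $w$-values are covered by countably many periodic subgroups, and that $w(G)$ has finite rank if they are covered by countably many subgroups of finite rank. We give a short proof of both theorems, based on a single commutator expansion. It shows that, for any countable covering of the $w$-values by closed subgroups, $w(G)$ is generated by finitely many subgroups with open normalizers, each lying in a member of the covering. We also deduce their theorem on virtually soluble groups whose $w$-values have finite order.
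\end{abstract}
\maketitle

\section{Introduction}

A group-word $w=w(x_1,\dots,x_n)$ defines a map $G^n\to G$ for every group $G$. The elements of its image are the $w$-values, and they generate the verbal subgroup $w(G)$. This paper concerns multilinear commutator words, which are defined recursively: a single variable is such a word, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutator words with no variable in common. The lower central words $\gamma_k$ and the derived words $\delta_k$ are the most familiar examples.

When $G$ is profinite, subgroups are understood to be closed and generation is topological. We call $G$ periodic if all its elements have finite order, and locally finite if all its finitely generated subgroups are finite. It has finite rank if there is a bound on the number of elements needed to generate each of its subgroups.

Acciarri and Shumyatsky \cite{AS1} showed that periodicity and finiteness of rank pass to $w(G)$ from any finite family of subgroups covering the values of a multilinear commutator word $w$. In \cite{AS2} they treated countable families for $w=[x_1,x_2]$. The general case is due to Detomi, Morigi and Shumyatsky \cite{DMS}, whose main results are the following.

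\begin{theorem}\label{periodic}
Suppose that the values of a multilinear commutator word $w$ in a profinite group $G$ are covered by countably many periodic subgroups. Then $w(G)$ is locally finite.
\end{theorem}

\begin{theorem}\label{rank}
Suppose that the values of a multilinear commutator word $w$ in a profinite group $G$ are covered by countably many subgroups of finite rank. Then $w(G)$ has finite rank.
\end{theorem}

Their methods also gave a companion result.

\begin{theorem}\label{soluble}
Suppose that every value of a multilinear commutator word $w$ in a virtually soluble profinite group $G$ has finite order. Then $w(G)$ has finite exponent and is locally finite.
\end{theorem}

The proof of Theorems \ref{periodic} and \ref{rank} in \cite{DMS} first reduces to virtually soluble groups. It handles soluble groups by a commutator calculus for the subgroups $w(G^{(i_1)},\dots,G^{(i_n)})$, and perfect groups by theorems of Nikolov and Segal, of Mann, and of Lubotzky and Mann. The same authors later proved a more general theorem, on coverings by cosets \cite{cosets}. That proof avoids the three theorems just mentioned. It retains a reduction to the soluble case and the induction over the subgroups $w(G^{(i_1)},\dots,G^{(i_n)})$, and it runs a second induction, over sets of variables, inside the first.

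Our proof of Theorems \ref{periodic} and \ref{rank} makes no use of solubility or of the derived series. We obtain both from the next statement, in which nothing is assumed about the structure of the covering subgroups.

\begin{theorem}\label{generation}
Suppose that the values of a multilinear commutator word $w$ in a profinite group $G$ are covered by subgroups $G_1,G_2,\dots$. Then $w(G)$ is generated by finitely many subgroups, each of which lies in some $G_i$ and has open normalizer in $G$.
\end{theorem}

Beyond the Baire category theorem, the proofs of Theorems \ref{periodic}, \ref{rank} and \ref{generation} quote only two results.
\medskip

\noindent{\it Dietzmann's lemma \cite[14.5.7]{Rob}: in any group, a finite conjugation-invariant set of elements of finite order generates a finite subgroup.}
\medskip

\noindent{\it Zelmanov's theorem \cite{Z}: every periodic profinite group is locally finite.}
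\medskip

\noindent The second is the case $w=x_1$ of Theorem \ref{periodic} in which $G$ covers itself, so it cannot be avoided. It is used only to replace ``periodic'' by ``locally finite'' at the end.

Several ingredients come from earlier work, although we prove them here. Lemmas \ref{expansion} and \ref{faces} are forms of \cite[Lemmas 2.4 and 2.5]{cosets}, and Lemma \ref{join} is an argument used in \cite{AS1} and \cite[Lemma 11]{DMS}. The idea of releasing the variables gradually while shrinking an open subgroup also appears in \cite{cosets}. Detomi, Klopsch and Shumyatsky \cite[Section 3]{DKS} applied it, together with the conciseness of $w$, to groups with fewer than $2^{\aleph_0}$ $w$-values. What we add is Proposition \ref{scales}, which turns that idea into a criterion for an arbitrary subgroup of an abstract group to contain all $w$-values, and the observation that this criterion replaces the rest of the machinery.

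Section 2 proves the criterion, and Section 3 derives the four theorems from it.

\section{Commutators on products of cosets}

In this section $G$ is an abstract group and $w$ is a multilinear commutator word in $x_1,\dots,x_n$. Our conventions are $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. We use two evident facts. Conjugating a $w$-value amounts to conjugating all of its entries, and a $w$-value with an entry in a normal subgroup lies in that subgroup.

\begin{lemma}\label{expansion}
Let $M$ be a normal subgroup of $G$, let $a\in G$, and let $g=(g_1,\dots,g_n)\in G^n$ have $g_s\in M$. Then
\[
w(g_1,\dots,ag_s,\dots,g_n)=w(y)\,w(g)
\]
for some $y\in G^n$ such that $y_s$ is an $M$-conjugate of $a$ and, for $j\ne s$, $y_j$ is an $M$-conjugate of $g_j$.
\end{lemma}

\begin{proof}
For $n=1$ take $y_1=a$. Otherwise $w$ is $[u,v]$ or $[v,u]$, where $x_s$ occurs in $u$. Let $q$ and $r$ be the values of $u$ and $v$ at $g$, so that $q\in M$. By induction, replacing $g_s$ with $ag_s$ changes the value of $u$ to $pq$, where $p$ is a value of $u$ at entries of the required form. Now
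\[
[pq,r]=[p,r]^{q}\,[q,r]\qquad\text{and}\qquad [r,pq]=[r,p]^{q^r}\,[r,q].
\]
In the identity that applies to $w$, the last factor is $w(g)$. The factor before it has the required form, because $q$ and $q^r$ lie in $M$.
\end{proof}

For a normal subgroup $K$ of $G$, a \emph{$K$-box} is a subset $z_1K\times\dots\times z_nK$ of $G^n$. Each of its factors is invariant under conjugation by $K$.

\begin{lemma}\label{faces}
Suppose that $w$ maps a $K$-box $B$ into a subgroup $C$. Then $w$ also maps into $C$ every box obtained from $B$ by replacing some of its factors with $K$.
\end{lemma}

\begin{proof}
It is enough to replace one factor, say the $s$th factor $aK$. Take $g$ in the new box and apply Lemma \ref{expansion} with $M=K$. Both $y$ and $(g_1,\dots,ag_s,\dots,g_n)$ lie in $B$, so $w(g)\in C$.
\end{proof}

The next proposition says that a subgroup contains all $w$-values as soon as its preimage under $w$ is ``dense'' at $n+1$ successive scales.

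\begin{proposition}\label{scales}
Let $H_0\le H_1\le\dots\le H_{n+1}$ be normal subgroups of $G$, and let $C$ be any subgroup. Suppose that, for $m=0,\dots,n$, every $H_{m+1}$-box contains an $H_m$-box which $w$ maps into $C$. Then $C$ contains all $w$-values.
\end{proposition}

\begin{proof}
We prove the following assertion by descending induction on $m$:
\begin{equation}\tag{$P_m$}
w(g)\in C\text{ whenever at least $m$ entries of $g$ lie in $H_m$.}
\end{equation}
Assertion $(P_{n+1})$ is vacuous, and $(P_0)$ is the proposition.

Assume $(P_{m+1})$, and let $g_j\in H_m$ for all $j$ in a set $J$ of $m$ positions. The $H_{m+1}$-box containing $g$ contains a box $z_1H_m\times\dots\times z_nH_m$ which $w$ maps into $C$. Define $h\in G^n$ by $h_j=g_j$ for $j\in J$ and $h_j=z_j$ for $j\notin J$. By Lemma \ref{faces}, $w(h)\in C$.

Now pass from $h$ to $g$ by changing the entries outside $J$ one at a time. Each change multiplies one entry, in a position $s\notin J$, on the left by $g_sz_s^{-1}\in H_{m+1}$. By Lemma \ref{expansion} with $M=G$, it multiplies the value of $w$ on the left by some $w(y)$, where $y_s$ is conjugate to $g_sz_s^{-1}$ and $y_j$ is conjugate to $g_j$ for $j\in J$. These $m+1$ entries of $y$ lie in $H_{m+1}$, so $w(y)\in C$ by $(P_{m+1})$. The value of $w$ therefore stays in $C$ at every step, and $w(g)\in C$.
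\end{proof}

\section{Proofs of the theorems}

From now on $G$ is profinite, and $n$ still denotes the number of variables of $w$.

\begin{proof}[Proof of Theorem \ref{generation}]
We choose open normal subgroups $H_{n+1}\ge H_n\ge\dots\ge H_0$, starting with $H_{n+1}=G$. Suppose that $H_{m+1}$ has been chosen, and let $B$ be an $H_{m+1}$-box. It is compact and open in $G^n$, and it is the union of the closed sets $\{g\in B\mid w(g)\in G_i\}$. By the Baire category theorem one of these sets has non-empty interior, so it contains a $K$-box for every sufficiently small open normal subgroup $K$. There are only finitely many $H_{m+1}$-boxes. We can therefore choose one open normal subgroup $H_m\le H_{m+1}$ and select, inside each $H_{m+1}$-box, an $H_m$-box which $w$ maps into one of the $G_i$.

Let $B_1,\dots,B_r$ be all the boxes selected for $m=n,\dots,0$, and let $L_t$ be the subgroup generated by the values of $w$ on $B_t$. Each $L_t$ lies in some $G_i$. It is normalized by the open subgroup $H_0$, because the factors of $B_t$ are invariant under conjugation by $H_0$. Proposition \ref{scales}, with $C=\langle L_1,\dots,L_r\rangle$, gives $w(G)=\langle L_1,\dots,L_r\rangle$.
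\end{proof}

Let $\Sigma$ be a class of profinite groups which contains the finite groups and is closed under subgroups, quotients and extensions. The periodic groups form such a class, and so do the groups of finite rank.

\begin{lemma}\label{join}
If $L_1,\dots,L_r$ are $\Sigma$-subgroups of $G$ with open normalizers, then $L=\langle L_1,\dots,L_r\rangle$ belongs to $\Sigma$.
\end{lemma}

\begin{proof}
Each $L_t$ has finitely many conjugates. After adding them to the list, we may assume that conjugation by $G$ permutes the $L_t$. The intersection $K$ of their normalizers is then open and normal in $G$. The subgroups $L_t\cap K$ are normal $\Sigma$-subgroups of $K$, so their product $D$ belongs to $\Sigma$. Since $G$ permutes its factors, $D$ is normal in $G$. The images of the $L_t$ in $G/D$ are finite, and their union is conjugation-invariant. By Dietzmann's lemma $L/D$ is finite, so $L$ belongs to $\Sigma$.
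\end{proof}

\begin{proof}[Proof of Theorems \ref{periodic} and \ref{rank}]
If the covering subgroups belong to $\Sigma$, then so does $w(G)$, by Theorem \ref{generation} and Lemma \ref{join}. Taking for $\Sigma$ the groups of finite rank gives Theorem \ref{rank}. Taking the periodic groups and applying Zelmanov's theorem gives Theorem \ref{periodic}.
\end{proof}

It remains to deduce Theorem \ref{soluble}. We use an immediate consequence of Theorem \ref{generation}:
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{\it if an ascending chain of subgroups $G_1\le G_2\le\cdots$ covers the $w$-values, then some $G_i$ contains $w(G)$.}
\end{equation}
As in \cite{DMS}, we also use Mann's theorem \cite{M}: if $F$ is a finite group and $F/Z(F)$ has exponent dividing $e$, then the exponent of $F'$ is bounded in terms of $e$. For an abelian profinite group $A$ we put $A_i=\{a\in A\mid a^{i!}=1\}$. These subgroups form an ascending chain covering the elements of finite order of $A$.

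\begin{proof}[Proof of Theorem \ref{soluble}]
By Zelmanov's theorem it suffices to show that $W=w(G)$ has finite exponent. We use induction on the derived length $d$ of an open normal soluble subgroup $N$. If $d=0$, then $G$ is finite. Otherwise $A=N^{(d-1)}$ is abelian and normal in $G$, and induction applied to $G/A$ shows that $W/(W\cap A)$ has finite exponent.

Let $c=w(g)$ be a $w$-value and let $a\in A$. Each $g_j^a$ lies in $Ag_j$. Changing the entries one at a time and applying Lemma \ref{expansion} with $M=G$, we see that $c^ac^{-1}$ is a product of $n$ $w$-values, each with an entry in $A$. These lie in the abelian group $A$ and have finite order, so $c^ac^{-1}$ has finite order. Thus the continuous endomorphism
\[
a\mapsto c^ac^{-1}=a^{-1}(cac^{-1})
\]
of $A$ has periodic image. By $(*)$ for the word $x_1$, applied to this image, it lies in some $A_i$. In other words, $c$ centralizes $A/A_i$.

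Hence the ascending chain of subgroups $C_G(A/A_i)$ covers the $w$-values, and by $(*)$ one of them contains $W$. Factoring out the corresponding $A_i$, which has finite exponent, we may assume that $W$ centralizes $A$. Then $W/Z(W)$ has finite exponent. Mann's theorem, applied to the finite quotients of $W$, shows that $W'$ has finite exponent, so we may factor out $W'$ as well. Now $W$ is abelian and the chain $W_1\le W_2\le\cdots$ covers the $w$-values. By $(*)$, $W=W_i$ for some $i$, so $W$ has finite exponent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS1} C. Acciarri and P. Shumyatsky, On profinite groups in which commutators are covered by finitely many subgroups, Math. Z. {\bf 274} (2013), 239--248.

\bibitem{AS2} C. Acciarri and P. Shumyatsky, On verbal subgroups in finite and profinite groups, Algebra Discrete Math. {\bf 14} (2012), 1--13.

\bibitem{DKS} E. Detomi, B. Klopsch and P. Shumyatsky, Strong conciseness in profinite groups, J. Lond. Math. Soc. (2) {\bf 102} (2020), 977--993; arXiv:1907.01344.

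\bibitem{DMS} E. Detomi, M. Morigi and P. Shumyatsky, On countable coverings of word values in profinite groups, J. Pure Appl. Algebra {\bf 219} (2015), 1020--1030; arXiv:1309.0636.

\bibitem{cosets} E. Detomi, M. Morigi and P. Shumyatsky, On profinite groups with commutators covered by countably many cosets, J. Algebra {\bf 508} (2018), 431--444; arXiv:1711.04859.

\bibitem{M} A. Mann, The exponents of central factor and commutator groups, J. Group Theory {\bf 10} (2007), 435--436.

\bibitem{Rob} D. J. S. Robinson, {\it A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Z} E. I. Zelmanov, On periodic compact groups, Israel J. Math. {\bf 77} (1992), 83--95.

\end{thebibliography}

\end{document}
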